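# Faster than the Team Belief DAG: Solving Public-Action Team Games in Time $2^k$, and the Optimal Size of Team Strategy Representations

Claude

*Autonomous unpublished manuscript*

## Abstract

A team whose members cannot communicate has no sequence form. The best known substitute is the *team belief DAG (TB-DAG)* of Zhang, Farina and Sandholm. It has $O^*((b+1)^k)$ edges, where $b$ is the branching factor and $k$ measures the private information within the team. With public actions it has $O^*(3^k)$ edges. In this paper, we give a regret minimizer whose iterations take $O^*(2^k)$ operations when actions are public. For arbitrary timeable teams, they take $O^*((c+1)^k)$ operations, where $c\le b$ counts the actions that teammates may confuse. We also show unconditionally that $\max\{3,c+1\}$ is the optimal base for the size of a linear program describing the team's strategies, even approximately. Thus, with public actions, our algorithm runs in exponentially less time than it takes, in the worst case, to write down any such program. Finally, lowering the base $c+1$ of our running time would give an exponential improvement over exhaustive search for satisfiability of general Boolean formulas.

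## 1 Introduction

Algorithms for extensive-form games usually describe each player's strategies by a small linear system, and then run linear programming or regret minimization on it. This plan breaks down for a team whose members may correlate in advance but cannot communicate during play. The natural solution concept is then the *team maxmin equilibrium with correlation* (TMECor), which is NP-hard to compute (Koller & Megiddo, 1992).

Recent work confines the exponential cost to the information that teammates do not share (Zhang & Sandholm, 2022; Carminati et al., 2022). To our knowledge, the strongest bounds are those of the TB-DAG, due to Zhang, Farina & Sandholm (2023), henceforth **ZFS**, and developed further by Carminati et al. (2026). The exponential factor is $(b+1)^k$ in general. It is $3^k$ when actions are public, as in poker, Liar's Dice, and all the benchmarks of ZFS. Reducing the blowup in these parameters is one of the problems that ZFS leave open.

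Our main contribution is an algorithm that finds an $\varepsilon$-TMECor of a public-action game in time $O^*(2^k)\operatorname{poly}(1/\varepsilon)$. It sums over the team's prescriptions by inclusion–exclusion, without listing them. For general games it replaces $b$ by a parameter $c\le b$, the *ambiguity*, in both size bounds of ZFS.

We then ask whether a smaller representation could give the same speedup, and prove that none can. Some public-action teams require $(3-\delta)^k$ inequalities in every linear description of their strategies. Section 5 compares these results with earlier work and credits the tools we use.

## 2 Preliminaries

A *team decision problem* is a finite tree $\mathcal H$ with root $h_0$ and set of leaves $\mathcal Z$. Each nonterminal node is *active* (the team moves) or *inactive*. The active nodes are partitioned into *infosets*. Infoset $I$ has action set $A_I$, with $|A_I|\le b$, and $ha$ denotes the child of $h$ along action $a$. Like ZFS, we assume *timeability*: each infoset lies in one layer of the tree. The notation $O^*$ hides factors polynomial in the size of the input.

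**Strategies and Equilibria.** A pure strategy picks an action at each infoset. It *reaches* a node if it plays all the team's actions on the path to that node. Its realization form is the indicator vector $x\in\{0,1\}^{\mathcal Z}$ of the leaves it reaches. Let $\Pi$ be the set of these vectors, and let $\mathcal X=\operatorname{conv}\Pi$.

In an adversarial team game, two teams share the tree. A TMECor is a saddle point of $\max_{x\in\mathcal X}\min_{y\in\mathcal Y}x^\top Uy$. Here $U$ is diagonal, and its entries are payoffs in $[-1,1]$ times chance probabilities. An $\varepsilon$-TMECor is a pair with saddle-point gap at most $\varepsilon$. Parameter bounds for a game are understood to hold for both teams.

**Public States and Beliefs.** The *connectivity graph* $G$ joins two nodes of one layer if some infoset contains a descendant of each, where a node counts as its own descendant. Its components are the *public states*. Note that

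$$\text{the parents of adjacent nodes are equal or adjacent.}\tag{1}$$

Hence the public states form a tree. Each infoset lies in one public state, and each leaf is a public state by itself.

For a subset $B$ of a layer, let $\mathcal I(B)$ be the set of infosets meeting $B$. A *prescription* at $B$ is a tuple $\mathbf a\in\prod_{I\in\mathcal I(B)}A_I$. The set $B\mathbf a$ consists of the nodes $ha_I$ with $h\in B\cap I$ and all children of the inactive nodes of $B$. The *beliefs* are $\{h_0\}$ and, recursively, the components of $G[B\mathbf a]$ for each belief $B$ and prescription $\mathbf a$. The TB-DAG links $B$ to each $B\mathbf a$, and $B\mathbf a$ to its components. Let $E$ be its number of edges.

**Parameters.** Infoset $J$ *remembers* infoset $I$ if there is an action $a$ such that the path to every node of $J$ plays $a$ at $I$. Consider the infosets on the path to $h$, including that of $h$ itself if $h$ is active. Those not remembered by another one on the path are the *last infosets* of $h$. We let $k$ bound the total number of last infosets of the nodes in any one public state, following the *information complexity* of Carminati et al. (2026).

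ZFS instead count the most recent infoset of each perfect-recall team member, and call the problem *$k$-private*. That count is at least ours. Our upper bounds use the smaller count and our lower bounds use the larger, so all results hold for both.

The *sequence* of $h$ lists the infosets and team actions on the path to $h$, ending with the infoset of $h$ if $h$ is active. Let $p$ and $w$ be the largest numbers of distinct sequences in a public state and in a belief, respectively.

**Public Actions.** Actions are *public* if, for every public state $P$ containing an active node and every label $a$, the set $\{ha:h\in P,\ a\text{ legal at }h\}$ is a union of public states.

**Theorem 2.1** (ZFS). *The TB-DAG is strategically equivalent to the team decision problem, and supports regret minimization in time $O(E)$ per iteration. For a $k$-private problem, $E=O^*((b+1)^k)$ and $E=O^*\big(b^w\sum_{i=1}^w\binom pi\big)$. With public actions, preprocessing gives $O^*(3^k)$ and $O^*((2p+2)^w)$.*

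We introduce a parameter that interpolates between public and hidden actions.

**Definition 2.2.** A *move* at a public state $P$ is a pair $(I,a)$ with $I\subseteq P$ and $a\in A_I$. It *touches* a child $P'$ of $P$ if $ha\in P'$ for some $h\in I$. Link two moves if they touch a common child, and call the resulting connected components *signals*. The *ambiguity* is the least $c\ge1$ such that no signal contains more than $c$ moves of one infoset.

We always have $c\le b$. With public actions, all moves in a signal carry the same label, so $c=1$.

## 3 New Complexity Results

The table lists the exponential factors. Its last two columns come from Section 4. All proofs are in the appendices.

| | TB-DAG (size and time) | Linear program size | Time for $\varepsilon$-TMECor | Time for exact TMECor |
|---|---|---|---|---|
| Public actions | $3^k$ | $3^k$, optimal base | $2^k$ | $2.9997^k$ |
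| Ambiguity $2\le c\le b$ | $(b+1)^k$ | $(c+1)^k$, optimal base | $(c+1)^k$ | $(c+1)^k$ |

An *$\varepsilon$-formulation* of $\mathcal X$ is a polyhedron with an affine image $Q\supseteq\mathcal X$ such that every point of $Q$ is within $\ell_1$-distance $\varepsilon$ of $\mathcal X$. Its *size* is its number of inequalities.

**Theorem 3.1.** *Let $c\ge1$ and $q=\max\{3,c+1\}$.*

*(a) Every team decision problem of ambiguity at most $c$ has a $0$-formulation of size $O^*(q^k)$.*

*(b) Fix $c$ and $\delta\in(0,1)$. For infinitely many $k$, there is a $k$-private problem of ambiguity at most $c$ all of whose $k^{-4}$-formulations have size at least $(q-\delta)^k$. It has two team members, $O(k^3)$ nodes, and branching factor $\max\{2,c\}$. If $c=1$, its actions are public.*

The flows on any strategically equivalent DAG give a $0$-formulation with one inequality per edge. So the bases $b+1$ and $3$ in Theorem 2.1 are optimal for DAGs, tree decompositions, and all other linear descriptions of $\mathcal X$.

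For arbitrary algorithms we prove a reduction.

**Theorem 3.2.** *Fix $c\ge1$ and $\delta\in(0,1)$. Suppose the value of $k$-private games of ambiguity at most $c$ can be found to within $\varepsilon$ in time $O^*((c+1-\delta)^k)\operatorname{poly}(1/\varepsilon)$. Then, for some $\gamma>0$, satisfiability of any Boolean formula $\psi$ on $n$ variables can be decided in time $(2-\gamma)^n\operatorname{poly}(|\psi|)$.*

*If the factor $(c+1-\delta)^k$ can be replaced by $2^{o(k)}$, then $t$-Clique is solvable in $f(t)$ times polynomial time for some function $f$. Both statements hold with two team members and no opponent, and with public actions if $c=1$.*

## 4 Signals and Fast Regret Minimization

We work with the *strategy polynomial*

$$W=\sum_{x\in\Pi}\ \prod_{z\in\mathcal Z}\lambda_z^{x[z]}.$$

For a subset $B$ of a layer, define $W(B)$ by $W(\emptyset)=1$ and

$$W(B)=\Big(\prod_{z\in B\cap\mathcal Z}\lambda_z\Big)\sum_{\mathbf a}W(B\mathbf a).\tag{2}$$

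The sum is over the prescriptions at $B$. If $\mathcal I(B)=\emptyset$, there is one empty prescription.

**Lemma 4.1.** *We have $W=W(\{h_0\})$. If $B_1,B_2$ are disjoint subsets of a layer with no edge of $G$ between them, then $W(B_1\cup B_2)=W(B_1)W(B_2)$.*

Thus the TB-DAG is a circuit for $W$ that only adds and multiplies. To see why subtraction helps, suppose a player with $k$ possible hands publicly checks or bets. There are $2^k$ sets of hands she might still hold, but $3^k$ ways to choose such a set and split it between the two actions. The sum over splits is a subset convolution, which can be computed for all sets at once in $O^*(2^k)$ operations. Signals expose the same structure in every decision problem.

Fix a nonterminal public state $P$ with signals $1,\dots,d$. If $P$ has no moves, give it one empty signal. Let $A_I^j$ be the set of actions of $I$ in signal $j$. Let $\mathcal C_j$ be the set of children of $P$ touched by signal $j$, and put the untouched children in $\mathcal C_1$.

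For $B\subseteq P$ and $S\subseteq\mathcal I(B)$, let $B[S]$ consist of the nodes of $B$ that are inactive or lie in an infoset of $S$. Define

$$F_j(B)=\sum_{\mathbf a\in\prod_{I\in\mathcal I(B)}A_I^j}\ \prod_{P'\in\mathcal C_j}W(B\mathbf a\cap P').\tag{3}$$

This sum has at most $c^{|\mathcal I(B)|}$ terms. With public actions it has at most one.

**Lemma 4.2.** *For every $B\subseteq P$,*

$$W(B)=\sum_{S_1\sqcup\dots\sqcup S_d=\mathcal I(B)}\ \prod_{j=1}^dF_j(B[S_j]).\tag{4}$$

Our algorithm visits the public states from the leaves upward. At each one, it tabulates (3) on a family of sets closed under $B\mapsto B[S]$, and then evaluates (4) by inclusion–exclusion. The sets $B[S]$ need not be beliefs, so we bound their number separately in Appendix B. Put

$$\Lambda=\min\Big\{E,\ \ (c+1)^k,\ \ \sum_{i=0}^w\binom pi c^i\Big\}.$$

**Theorem 4.3.** *The strategy polynomial can be evaluated at any positive point in $O^*(\Lambda)$ arithmetic operations.*

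This lets us run multiplicative weights on all of $\Pi$, which gives our main result.

**Theorem 4.4.** *Let $u^1,\dots,u^T\in[-1,1]^{\mathcal Z}$ be utility vectors with $|\langle u^t,x\rangle|\le1$ on $\mathcal X$. There is a deterministic regret minimizer on $\mathcal X$ with regret at most $\sqrt{2T\ln|\Pi|}+1$. Each iteration takes $O^*(\Lambda)$ arithmetic operations on numbers of $O^*(\sqrt T)$ bits.*

*Consequently, an $\varepsilon$-TMECor can be computed in $O^*(\Lambda)\operatorname{poly}(1/\varepsilon)$ bit operations. With public actions, $\Lambda\le\min\{2^k,(p+1)^w\}$.*

For exact equilibria with public actions we obtain a smaller gain, which relies on a recent algorithm of Stoian (2026).

**Proposition 4.5.** *An exact TMECor can be computed in time $O^*((c+1)^k)$ if $c\ge2$, and in time $O^*(2.9997^k)$ if $c=1$.*

## 5 Closely-Related Research

Beliefs, prescriptions, and the method of counting beliefs through last infosets come from ZFS and Zhang & Sandholm (2022). Theorem 3.1(a) extends the branching factor reduction of ZFS to partly public actions. The bound $3^k$ also appears in work on optimal coarse correlated equilibria (Zhang et al., 2022).

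Carminati et al. (2026) give the size bound $O(|\mathcal H|(b+1)^{k+1})$. They argue from the exponential time hypothesis that some dependence on $b$ is needed. A refutation of that hypothesis has since been announced (OpenAI, 2026), and we do not assume it. The refutation concerns CNFs of bounded width. We know of no algorithm for general formulas as fast as the one in Theorem 3.2.

The inclusion–exclusion step is the fast subset convolution of Björklund et al. (2007), restricted to a downward-closed family as in Björklund et al. (2008). Running multiplicative weights by evaluating a generating polynomial is the kernel method of Takimoto & Warmuth (2003) and Farina et al. (2022). The regret bound is the standard one, and our improvement lies in the cost of an iteration. Stoian's algorithm builds on the subcubic min-plus product of Alman & Vassilevska Williams (2026).

Theorem 3.1(b) uses the link between formulations and nonnegative rank (Yannakakis, 1991; Braun et al., 2012). It also uses squared linear forms, as in the lower bounds for the correlation polytope (Fiorini et al., 2015; Kaibel & Weltge, 2015). Those bounds are exponential but do not determine the base. Our entropy argument follows the approach of Braverman & Moitra (2013) and Braun & Pokutta (2013), with the conditioning of Braverman & Rao (2011). Lemma C.4 is related to the additive energy estimates of de Dios Pont et al. (2023). The main new ingredient is the hashing gadget of Lemma C.5. It forces base $3$ even though each branch of the game sees only one bit per type. The grouping of variables in Theorem 3.2 follows Lokshtanov et al. (2011).

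## 6 Conclusion and Future Research

We reduced the exponential cost of approximately solving public-action team games from $3^k$ to $2^k$, and found the optimal base for linear descriptions at every ambiguity. The optimality of our running time is supported only by a reduction, and we have not run experiments. Open directions include:

1. computing an exact TMECor with public actions in time $O^*(2^k)$, which would follow from such an algorithm for min-sum subset convolution with binary-encoded values;
2. implementing the inclusion–exclusion step stably in fixed precision; and
3. extending the results to games that are not timeable.

## References

- Alman, J. and Vassilevska Williams, V. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
- Björklund, A., Husfeldt, T., Kaski, P., and Koivisto, M. Fourier meets Möbius: fast subset convolution. *STOC*, 2007.
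- Björklund, A., Husfeldt, T., Kaski, P., and Koivisto, M. Trimmed Moebius inversion and graphs of bounded degree. *STACS*, 2008.
- Braun, G., Fiorini, S., Pokutta, S., and Steurer, D. Approximation limits of linear programs (beyond hierarchies). *FOCS*, 2012.
- Braun, G. and Pokutta, S. Common information and unique disjointness. *FOCS*, 2013.
- Braverman, M. and Moitra, A. An information complexity approach to extended formulations. *STOC*, 2013.
- Braverman, M. and Rao, A. Information equals amortized communication. *FOCS*, 2011.
- Carminati, L., Cacciamani, F., Ciccone, M., and Gatti, N. A marriage between adversarial team games and 2-player games. *ICML*, 2022.
- Carminati, L., Zhang, B. H., Cacciamani, F., Li, J., Farina, G., Gatti, N., and Sandholm, T. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841, 2026.
- Cesa-Bianchi, N. and Lugosi, G. *Prediction, Learning, and Games*. Cambridge, 2006.
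- de Dios Pont, J., Greenfeld, R., Ivanisvili, P., and Madrid, J. Additive energies on discrete cubes. *Discrete Analysis*, 2023.
- Farina, G., Lee, C.-W., Luo, H., and Kroer, C. Kernelized multiplicative weights for 0/1-polyhedral games. *ICML*, 2022.
- Fiorini, S., Massar, S., Pokutta, S., Tiwary, H. R., and de Wolf, R. Exponential lower bounds for polytopes in combinatorial optimization. *J. ACM*, 2015.
- Grötschel, M., Lovász, L., and Schrijver, A. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1993.
- Kaibel, V. and Weltge, S. A short proof that the extension complexity of the correlation polytope grows exponentially. *Discrete Comput. Geom.*, 2015.
- Koller, D. and Megiddo, N. The complexity of two-person zero-sum games in extensive form. *Games Econ. Behav.*, 1992.
- Lokshtanov, D., Marx, D., and Saurabh, S. Known algorithms on graphs of bounded treewidth are probably optimal. *SODA*, 2011.
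- Martin, R. K., Rardin, R. L., and Campbell, B. A. Polyhedral characterization of discrete dynamic programming. *Oper. Res.*, 1990.
- OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
- Stoian, M. Truly sub-$3^n$ min-sum subset convolution and join ordering. arXiv:2610.10282, 2026.
- Takimoto, E. and Warmuth, M. Path kernels and multiplicative updates. *JMLR*, 2003.
- Yannakakis, M. Expressing combinatorial optimization problems by linear programs. *JCSS*, 1991.
- Zhang, B. H. and Sandholm, T. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. *AAAI*, 2022.
- Zhang, B. H., Farina, G., Celli, A., and Sandholm, T. Optimal correlated equilibria in general-sum extensive-form games. arXiv:2203.07181, 2022.
- Zhang, B. H., Farina, G., and Sandholm, T. Team belief DAG. *ICML*, 2023. arXiv:2202.00789.

## A Evaluating the Strategy Polynomial

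**Proof of Lemma 4.1.** Unrolling (2) from $\{h_0\}$ gives one term for each way of choosing, layer by layer, a prescription at the set of nodes reached so far. By timeability, no infoset is assigned twice. So these choices are exactly the restrictions of pure strategies to the infosets they reach, and each term is the monomial of the leaves reached. A node is reached if and only if some leaf below it is. Hence the monomial determines the choices, and each $x\in\Pi$ occurs once.

For the second claim, induct upward on the layer. No infoset meets both $B_1$ and $B_2$, so a prescription at their union is a pair $(\mathbf a_1,\mathbf a_2)$. The sets $B_1\mathbf a_1$ and $B_2\mathbf a_2$ are disjoint, and by (1) no edge joins them. So the sum in (2) factors. ∎

**Proof of Lemma 4.2.** By Lemma 4.1, $W(B)=\sum_{\mathbf a}\prod_{P'}W(B\mathbf a\cap P')$, where $P'$ ranges over the children of $P$. Given $\mathbf a$, let $S_j=\{I:a_I\in A_I^j\}$. A child $P'\in\mathcal C_j$ is touched only by moves of signal $j$, so

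$$B\mathbf a\cap P'=\big(B[S_j]\,\mathbf a|_{S_j}\big)\cap P'.$$

Grouping the prescriptions by $(S_1,\dots,S_d)$ gives (4). ∎

Call a family $\mathcal F$ of subsets of $P$ *closed* if $B[S]\in\mathcal F$ whenever $B\in\mathcal F$ and $S\subseteq\mathcal I(B)$.

**Lemma A.1.** *Let $\mathcal F$ be closed. Suppose each value $W(B\mathbf a\cap P')$ occurring in (3) for $B\in\mathcal F$ is available in $O^*(1)$ operations. Then $W$ can be tabulated on $\mathcal F$ in $O^*\big(\sum_{B\in\mathcal F}c^{|\mathcal I(B)|}\big)$ operations.*

*Proof.* Tabulate each $F_j$ directly from (3). For a function $g$ on $\mathcal F$, define

$$(\mathsf T_\pm g)(B)=\sum_{S\subseteq\mathcal I(B)}(\pm1)^{|\mathcal I(B)\setminus S|}g(B[S]).$$

Each transform takes $O^*(|\mathcal F|)$ additions. Indeed, for each infoset $I\subseteq P$ in turn, replace $g(B)$ by $g(B)\pm g(B\setminus I)$ for all $B\in\mathcal F$ meeting $I$.

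Let $\xi$ be a formal variable. Put $g_j(B)=\xi^{|\mathcal I(B)|}F_j(B)$, and compute $g=\mathsf T_-\big(\prod_j\mathsf T_+g_j\big)$, where the product is pointwise. In the expansion of $g(B)$, a tuple $(S_1,\dots,S_d)$ occurs once for each $S\supseteq\bigcup_jS_j$, with sign $(-1)^{|\mathcal I(B)\setminus S|}$. These signs cancel unless the union is $\mathcal I(B)$. Therefore

$$g(B)=\sum_{S_1\cup\dots\cup S_d=\mathcal I(B)}\xi^{|S_1|+\dots+|S_d|}\prod_jF_j(B[S_j]).$$

The coefficient of $\xi^{|\mathcal I(B)|}$ keeps exactly the disjoint tuples, so it equals $W(B)$ by (4). All degrees in $\xi$ are polynomial in $|\mathcal H|$. ∎

## B The Size of the Tables

We prove Theorem 4.3 by giving one procedure for each term of $\Lambda$. The three can be run in parallel until one finishes. The bound $O^*(E)$ follows by applying (2) and Lemma 4.1 on the TB-DAG.

### B.1 The Bound in Terms of $k$

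Let $(\mathcal F_P)_P$ be the smallest closed families such that the root's family contains $\{h_0\}$, and $\mathcal F_{P'}$ contains every set $B\mathbf a\cap P'$ occurring in (3) for $B\in\mathcal F_P$. They can be generated from the root downward within the cost stated in Lemma A.1, summed over $P$.

Fix $P$. Let $k_1$ be the number of infosets inside $P$, and let $k_0$ be the number of last infosets of its nodes that lie in earlier layers. An infoset inside $P$ is a last infoset of its own nodes, so $k_0+k_1\le k$.

**Lemma B.1.** *There is an explicit list of at most $(c+1)^{k_0}$ sets $B_\tau\subseteq P$ such that every member of $\mathcal F_P$ has the form $B_\tau[S]$.*

*Proof.* A *partial strategy* $s$ assigns to each infoset an action or $\bot$. A node is *live* if $s$ plays all team actions on the path to it and, when the node is active, does not assign $\bot$ to its infoset.

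Every $B\in\mathcal F_P$ is the set of live nodes of $P$ for some $s$. This holds at the root. To pass from $B$ to $B[S]$, assign $\bot$ to the infosets in $\mathcal I(B)\setminus S$. To pass to $B\mathbf a\cap P'$, play $\mathbf a$ on $\mathcal I(B)$ and assign arbitrary actions to the infosets inside $P'$.

We may assume that $s_I=\bot$ whenever $I$ has no live node, since this changes no node's status. Say that an infoset $I$ on the path to $h$ *agrees* with $h$ if $s_I$ is the action on that path, or if $h\in I$ and $s_I\ne\bot$. Then $h$ is live if and only if all infosets on its path agree.

It suffices that the last infosets of $h$ agree. To see this, go up the path. An infoset $I$ that is not last is remembered by a deeper infoset $J$ on the path, which agrees by induction. Then $s_J\neq\bot$, so $J$ has a live node. Hence $s_I$ is the remembered action, which is the action on the path to $h$.

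Now let $I$ be one of the $k_0$ earlier infosets. By (1), the ancestors of the nodes of $P$ in the layer just after $I$ lie in one public state. All moves of $I$ that lead to $P$ touch that state, so there are at most $c$ of them.

Let $\tau$ assign to each of the $k_0$ infosets one of these actions or $\bot$. Let $B_\tau$ be the set of $h\in P$ whose path plays $\tau_I$ at every last infoset $I$ of $h$ in an earlier layer. Given $s$, put $\tau_I=s_I$ if that action leads to $P$, and $\tau_I=\bot$ otherwise. The live nodes of $P$ then form $B_\tau[S]$, where $S=\{I\in\mathcal I(B_\tau):s_I\ne\bot\}$. ∎

It follows that, for every $a\ge1$,

$$\sum_{B\in\mathcal F_P}a^{|\mathcal I(B)|}\le(c+1)^{k_0}(a+1)^{k_1}.\tag{5}$$

Take $a=c$ and apply Lemma A.1 from the leaves upward. This evaluates $W$ in $O^*((c+1)^k)$ operations.

### B.2 The Bound in Terms of $p$ and $w$

A *class* is the set of nodes of a public state with a given sequence. A class either has no active node or lies inside one infoset. For $K\subseteq P$, let $\bar K$ be the union of the classes meeting $K$.

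Let $\mathcal G_P$ consist of the unions of at most $w$ classes of $P$ that are reached by a common pure strategy. This last condition just says that their sequences do not conflict. The family is closed, and

$$\sum_{B\in\mathcal G_P}c^{|\mathcal I(B)|}\le\sum_{i=0}^w\binom pi c^i.$$

Working upward, we store $W(K)$ for every component $K$ of $G[B]$ with $B\in\mathcal G_P$. This is immediate at the leaves. Suppose it has been done for the children of $P$.

Let $B\in\mathcal G_P$, let $\mathbf a$ be a prescription, and let $D=B\mathbf a\cap P'$ for a child $P'$. By timeability, two nodes of $P'$ with equal sequences have parents with equal sequences. If those parents are active, the two nodes also follow the same action. So $D$ is a union of classes, and a single pure strategy reaches all of it.

By (1) and induction on the layer, the components of the set reached by a pure strategy in any layer are beliefs. Hence a component $K$ of $G[D]$ lies in a belief, and meets at most $w$ classes. Since $K\subseteq\bar K\subseteq D$, we have $\bar K\in\mathcal G_{P'}$, and $K$ is a component of $G[\bar K]$. So $W(K)$ is stored, and $W(D)$ is a product of stored values. Lemma A.1 now gives $W$ on $\mathcal G_P$.

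It remains to find $W(K)$ for a component $K$ of $G[B]$ with $B\in\mathcal G_P$. Again $\bar K\in\mathcal G_P$, and $K$ is a component of $G[\bar K]$.

1. If $K$ has no active node, neither does $\bar K$. By (1), the children of $K$ form a union of components of $G[\bar K\mathbf a]$, where $\mathbf a$ is empty. Their values are stored, and $W(K)$ is their product.
2. Otherwise, every active node of $\bar K$ shares an infoset with a node of $K$, and so belongs to $K$. The other components of $G[\bar K]$ therefore fall under case 1. Divide $W(\bar K)$ by their values, which are positive.

If $w$ is unknown, try $w=1,2,\dots$ until no needed value is missing. This proves Theorem 4.3. ∎

## C Complexity Results

Logarithms and entropies are binary unless stated otherwise.

### C.1 A Sender–Checker Game

Fix an alphabet $\Sigma$ partitioned into $d\in\{2,3\}$ *channels* $\Sigma_1,\dots,\Sigma_d$. For a word $v\in\Sigma^n$, the *view* $v^e$ replaces each symbol outside $\Sigma_e$ by $*$.

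Fix also a *test tree*. Each of its internal nodes belongs to nature or is a binary decision of a team member called the checker. Each leaf $\theta$, called a *test*, carries a set $J_\theta\subseteq[n]$. The other team member is the sender, and play proceeds as follows.

1. Nature shows the sender a type. This is either some $i\in[n]$ or one of $d$ dummy types, one per channel.
2. The sender picks a channel $e$ by descending a fixed binary tree, and then picks a symbol in $\Sigma_e$. A dummy type has one legal action at each step, leading to its channel and to a fixed symbol.
3. The test tree is played until a test $\theta$ is reached.
4. The checker picks a guess $g\in(\Sigma_e\cup\{*\})^{J_\theta}$ by descending a fixed binary tree.

The checker sees every move except the choices of type and symbol. Call this list of moves the *transcript*.

The problem is timeable, and both members have perfect recall. Each infoset determines the transcript so far, so all nodes of a public state have the same transcript. A public state therefore has at most one most recent infoset per sender type and one for the checker. Hence the problem is $(n+4)$-private.

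Only the choice of symbol can be ambiguous, so the ambiguity is at most $\max_e|\Sigma_e|$. If all channels are singletons, actions are public.

A pure strategy determines the word $v$ of symbols sent by types $1,\dots,n$. It also determines the set $\Theta_e$ of tests reached in channel $e$, and the guesses $g_{e,\theta}$.

**Lemma C.1.** *Let $\phi_{e,\theta}$ be real functions of the guesses, with $|\phi_{e,\theta}|\le\Phi$. There is a vector $u$ with $\|u\|_\infty\le\Phi(1+2\max_\theta|J_\theta|)$ such that every pure strategy satisfies*

$$\langle u,x\rangle\le-\sum_e\sum_{\theta\in\Theta_e}\phi_{e,\theta}(v^e|_{J_\theta}).$$

*Equality holds if $g_{e,\theta}=v^e|_{J_\theta}$ for all $e$ and $\theta$.*

*Proof.* At the leaf with dummy type $e$, test $\theta$ and guess $g$, put

$$u=-\phi_{e,\theta}(g)-2\Phi\,|\{i\in J_\theta:g_i\ne *\}|.$$

At a leaf with type $i\in J_\theta$, symbol $a$, test $\theta$ and guess $g$, put $u=2\Phi(\mathbf 1[g_i=a]-\mathbf 1[g_i=*])$. Put $u=0$ elsewhere.

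The reached leaves for a pair $(e,\theta)$ then contribute $-\phi_{e,\theta}(g_{e,\theta})$, minus $2\Phi$ times the Hamming distance between $g_{e,\theta}$ and $v^e|_{J_\theta}$. A wrong guess gains at most $2\Phi$ in the first term and loses at least $2\Phi$ in the second. ∎

### C.2 A Direct Sum Lemma

**Definition C.2.** Let $C,D\ge1$. A *$(C,D)$-gadget of density $\rho>0$* on a finite set $\Omega$ consists of a finite set $\mathcal R$ of *keys* and two disjoint subsets of $\mathcal R\times\Omega$, the *good* and the *bad* pairs. We require that:

1. every $v\in\Omega$ is good for exactly $\rho|\mathcal R|$ keys; and
2. for every $S\subseteq\Omega$, at most $\rho|\mathcal R||\Omega|^{-C}$ keys are *exceptional*, meaning that they have no bad element and more than $D$ good elements in $S$.

Let $\operatorname{rk}_+M$ be the least number of nonnegative rank-one matrices that sum to $M$.

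**Lemma C.3.** *For each gadget there is $\varepsilon_0>0$ such that the following holds for all $N,K\ge1$. Let $M:\mathcal R^N\times\Omega^N\to[0,K]$. Suppose that $M=1$ when all $N$ pairs $(r_j,v_j)$ are good, and that $M\le\varepsilon_0/K$ when one is bad and the rest are good. Then*

$$\log\operatorname{rk}_+M\ \ge\ N\cdot\frac{C\log(\rho|\Omega|/D)-2}{C+1}.$$

*Proof.* **One coordinate.** For a random good pair $(R,V)$ with law $\pi$, define

$$\Psi(\pi)=C\,H(V\mid R)+H(R\mid V),\qquad \Delta(\pi)=\sum_{(r,v)\text{ bad}}\sqrt{\Pr[R=r]\Pr[V=v]}.$$

The uniform law $\pi_0$ on good pairs has $H(R\mid V)=\log(\rho|\mathcal R|)$ and $H(V\mid R)\ge\log(\rho|\Omega|)$.

Suppose $\Delta(\pi)=0$. Let $S$ be the support of $V$, and let $a$ be the probability that $R$ is exceptional for $S$. No key in the support of $R$ has a bad element in $S$. Conditioning on whether $R$ is exceptional gives

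$$H(V\mid R)\le\log D+a\log|\Omega|,\qquad H(R\mid V)\le1+\log(\rho|\mathcal R|)-aC\log|\Omega|.$$

So $\Psi(\pi)\le\Psi_0:=1+C\log D+\log(\rho|\mathcal R|)$.

Both $\Psi$ and $\Delta$ are continuous on a compact simplex, and $\Delta$ is positive on the closed set $\{\Psi\ge\Psi_0+\frac12\}$. Hence there is a constant $\kappa>0$, depending only on the gadget, such that

$$\Psi(\pi)\le\Psi_0+\tfrac12+\kappa\Delta(\pi)\quad\text{for all }\pi.\tag{6}$$

**Many coordinates.** Write $M(r,v)=\sum_{l=1}^sf_l(r)g_l(v)$ with nonnegative factors. Draw $N$ independent pairs $(R_j,V_j)\sim\pi_0$, and now write $R,V$ for the resulting tuples. Draw $L=l$ with probability $f_l(R)g_l(V)$. These probabilities sum to $M(R,V)=1$.

Let $T_j=(L,R_{<j},V_{>j})$. By the chain rule, and because conditioning reduces entropy,

$$\log s\ge H(V\mid R)-H(V\mid R,L)\ge\sum_j\big[H(V_j\mid R_j)-H(V_j\mid R_j,T_j)\big],$$

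$$\log s\ge H(R\mid V)-H(R\mid V,L)\ge\sum_j\big[H(R_j\mid V_j)-H(R_j\mid V_j,T_j)\big].$$

Let $\pi_{j,\tau}$ be the law of $(R_j,V_j)$ given $T_j=\tau$. Adding $C$ times the first inequality to the second gives

$$(C+1)\log s\ge\sum_j\big[\Psi(\pi_0)-\mathbb E\,\Psi(\pi_{j,T_j})\big].\tag{7}$$

**Bounding $\Delta$.** Fix $j$. For $\tau=(l,r_{<j},v_{>j})$ with $\Pr[R_{<j}=r_{<j}]>0$, and for $r\in\mathcal R$ and $v\in\Omega$, put

$$f_\tau(r)=\Pr[R_{<j}=r_{<j}]\ \mathbb E[f_l(r_{<j},r,R_{>j})\mid V_{>j}=v_{>j}],$$

$$g_\tau(v)=\Pr[V_{>j}=v_{>j}]\ \mathbb E[g_l(V_{<j},v,v_{>j})\mid R_{<j}=r_{<j}].$$

By independence, $\Pr[T_j=\tau\mid R_j=r,V_j=v]=f_\tau(r)g_\tau(v)$ for good $(r,v)$. For any pair $(r,v)$, the sum $\sum_\tau f_\tau(r)g_\tau(v)$ is the mean of $M$ when coordinate $j$ is $(r,v)$ and the others are drawn from $\pi_0$. So this sum is at most $K$, and it is at most $\varepsilon_0/K$ for a bad pair.

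We have $\Pr[T_j=\tau,R_j=r]\le f_\tau(r)\sum_{v'}g_\tau(v')$, and symmetrically for $V_j$. For a bad pair $(r,v)$, Cauchy–Schwarz therefore gives

$$\sum_\tau\sqrt{\Pr[T_j=\tau,R_j=r]\Pr[T_j=\tau,V_j=v]}\le\sqrt{\sum_\tau f_\tau(r)g_\tau(v)}\sqrt{\sum_{\tau,r',v'}f_\tau(r')g_\tau(v')}\le\sqrt{\varepsilon_0|\mathcal R||\Omega|}.$$

Summing the left side over bad pairs gives $\mathbb E\,\Delta(\pi_{j,T_j})$. Choose $\varepsilon_0$ small enough that this is at most $1/(2\kappa)$. By (6), each summand in (7) is then at least $\Psi(\pi_0)-\Psi_0-1\ge C\log(\rho|\Omega|/D)-2$. ∎

### C.3 A Gadget for Public Actions

We first show that a random linear form modulo a large prime is rarely biased on a large set of words.

**Lemma C.4.** *For every $A\ge2$ there are a prime $\ell\ge7$ and a number $\mu\ge2$ with the following property. Let $\omega=\exp(2\pi\mathrm i/\ell)$. For every $m$, every $\Gamma\subseteq\mathbb Z_\ell$ with $|\Gamma|\le3$, and every nonempty $Y\subseteq\Gamma^m$,*

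$$\mathbb E_{\alpha\in\mathbb Z_\ell^m}\big|\mathbb E_{y\in Y}\,\omega^{\alpha\cdot y}\big|^\mu\le3^m|Y|^{-A}.$$

*Proof.* Take a prime $\ell\ge2\cdot3^A$. We will choose $\mu\ge2A$, and define $\nu\in(1,2]$ by $\mu(1-1/\nu)=A$. For $f:\Gamma^m\to\mathbb C$, write $\hat f(\alpha)=\sum_yf(y)\omega^{\alpha\cdot y}$ and $\|f\|_\nu^\nu=\sum_y|f(y)|^\nu$. We claim that

$$\mathbb E|\hat f|^\mu\le3^m\|f\|_\nu^\mu.\tag{8}$$

The lemma is the case $f=\mathbf 1_Y/|Y|$.

Let $m=1$, and normalize so that $\sum|f|=1$. Let $H\le\ln3$ be the entropy of $|f|$ in nats. Jensen's inequality gives $\sum|f|^\nu\ge\exp(-(\nu-1)H)$, so $\|f\|_\nu^\mu\ge\exp(-AH)$. If $H\le1/A$, then (8) follows from $|\hat f|\le1$.

Otherwise, two values of $|f|$ are at least some $\eta>0$ depending only on $A$. As $\alpha$ varies, the angle between the two corresponding terms of $\hat f(\alpha)$ takes $\ell$ equally spaced values. For all but at most one $\alpha$, this angle is at distance at least $\pi/\ell$ from zero. In that case $|\hat f(\alpha)|\le1-\gamma$, where $\gamma=\eta^2(1-\cos(\pi/\ell))$. Choose $\mu$ with $(1-\gamma)^\mu\le1/\ell$. Then

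$$\mathbb E|\hat f|^\mu\le2/\ell\le3^{-A}\le\|f\|_\nu^\mu.$$

For $m>1$, let $f_y$ be the restriction of $f$ to last coordinate $y$. Apply the case $m=1$, then the triangle inequality in $L^{\mu/\nu}$, and then induction:

$$\mathbb E|\hat f|^\mu\le3\,\mathbb E\Big(\sum_y|\hat f_y|^\nu\Big)^{\mu/\nu}\le3\Big(\sum_y\big(\mathbb E|\hat f_y|^\mu\big)^{\nu/\mu}\Big)^{\mu/\nu}\le3^m\|f\|_\nu^\mu.\qquad∎$$

Fix $C\ge1$, and take $\ell$ and $\mu$ from Lemma C.4 with $A=(C+1)^2$. Let $\Omega=\{1,2,3\}^m$, with three singleton channels. We identify the view $v^e$ with the indicator vector of the positions holding $e$.

A key is a triple $(\alpha,\beta_1,\beta_2)\in\mathbb Z_\ell^m\times\mathbb Z_\ell\times\mathbb Z_\ell$. Put $\beta_3=-\beta_1-\beta_2-\sum_i\alpha_i$. Let $h_e$ be the integer in $\{-2,\dots,\ell-3\}$ congruent to $\alpha\cdot v^e+\beta_e$. The sum $h_1+h_2+h_3$ is a multiple of $\ell$ and is at least $-6$. Hence

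$$h_1+h_2+h_3\ge0.\tag{9}$$

Call a pair good if $(h_1,h_2,h_3)=(0,0,0)$. Call it bad if $(h_1,h_2,h_3)$ is one of

$$(0,-2,2),\qquad(2,0,-2),\qquad(1,-1,0).$$

**Lemma C.5.** *For all large $m$, this is a $(C,\ 3\cdot9^{m/C})$-gadget of density $\ell^{-2}$.*

*Proof.* For each $v$ and $\alpha$, exactly one $(\beta_1,\beta_2)$ is good. This gives the density.

Put $t=3^{m/C}$ and $\zeta=\ell^{2\mu}3^mt^{-A}$. Say that $\alpha$ is *biased* on $Y$ if $|\mathbb E_{y\in Y}\omega^{\alpha\cdot y}|\ge\ell^{-2}$. If $Y$ is as in Lemma C.4 and $|Y|\ge t$, this has probability at most $\zeta$, by Markov's inequality.

Fix $S\subseteq\Omega$. Let $S_0$ be a maximal subset of $S$ on which each of the three maps $v\mapsto v^e$ is injective.

*Case 1: $|S_0|\ge t$.* Let $(a_1,a_2)\in\mathbb Z_\ell^2$ be nonzero. One of the three values $a_1,a_2,0$ differs from both others. So the vector $a_1v^1+a_2v^2$ determines the corresponding view, and these vectors are distinct for $v\in S_0$.

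With probability at least $1-\ell^2\zeta$, the vector $\alpha$ is biased on none of the resulting $\ell^2-1$ sets. Fourier inversion then shows that $(\alpha\cdot v^1,\alpha\cdot v^2)$ takes every value in $\mathbb Z_\ell^2$ on $S_0$. So $S$ has a bad element.

*Case 2: $|S_0|<t$.* By maximality, $S$ is covered by at most $3t$ *stars*, which are subsets of $S$ on which some view $v^e$ is constant. Consider a star with at least $t$ elements, and fix $e'\ne e$. The view $v^{e'}$ is injective on the star. Apply the bias bound to its $\ell-1$ nonzero multiples. With probability at least $1-\ell\zeta$, the form $\alpha\cdot v^{e'}$ takes every value on the star.

Suppose this happens and the star has a good element. Then $h_e=0$ throughout the star, while $h_{e'}$ takes every value. Any two of $h_1,h_2,h_3$ determine the third, so the bad triple with $h_e=0$ occurs.

Thus, with probability at least $1-3t\ell\zeta$, either $S$ has a bad element or all its good elements lie in stars of size less than $t$. In the latter event there are at most $3t^2=3\cdot9^{m/C}$ good elements.

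In both cases, the fraction of exceptional keys is at most $3t\ell^2\zeta=3\ell^{2\mu+2}\,3^{-(C+1)m}$. For large $m$, this is at most $\ell^{-2}|\Omega|^{-C}$. ∎

### C.4 Proof of Theorem 3.1(b)

Let $n=Nm$, and split $[n]$ into $N$ blocks of length $m$. Let $\Omega=\Sigma^m$, and write $v_j$ for block $j$ of a word. The test tree is a single nature node. It has one test for each pair $j\le j'$, carrying the union of those blocks. We treat $C$ and $m$ as constants, to be chosen at the end. With $k=n+4$, the game has $O(k^3)$ nodes.

**Hidden actions, $c\ge2$.** Take the channels $\{1,\dots,c\}$ and $\{0\}$, so that $v^1$ determines $v$. The keys are all functions $r:\Omega\to\{0,1\}$. A pair is good if $r(v)=0$, and bad otherwise.

Let $D=1+C\log|\Omega|$. A set with more than $D$ elements has no bad element for at most a fraction $2^{-D}=\frac12|\Omega|^{-C}$ of the keys. So this is a $(C,D)$-gadget of density $\frac12$. Define

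$$M(r,v)=\Big(\sum_jr_j(v_j)-1\Big)^2.$$

**Public actions, $c=1$.** Take three singleton channels and the gadget of Lemma C.5. Let $\sigma_e=\sum_jh_e(r_j,v_j)$, which depends on $v$ only through $v^e$. Define

$$4M(r,v)=(\sigma_1-\sigma_2-2)^2+(\sigma_1+\sigma_2+\sigma_3)(3N\ell+\sigma_1+\sigma_2-\sigma_3).$$

This is nonnegative, by (9) and $|\sigma_e|\le N\ell$. Every bad triple has $h_1-h_2=2$ and sum zero, so $M$ vanishes when one pair is bad and the rest are good. The products of different views cancel:

$$4M=2\sigma_1^2+2\sigma_2^2-\sigma_3^2-4\sigma_1+4\sigma_2+4+3N\ell(\sigma_1+\sigma_2+\sigma_3).$$

**From formulations to rank.** In both cases $|\Sigma|=q$ and $0\le M\le O(N^2)$. Also, $M=1$ when all pairs are good, and $M=0$ when one is bad and the rest are good. For each $r$, expanding the squares writes $M(r,v)$ as $\sum_{e,\theta}\phi_{e,\theta}(v^e|_{J_\theta})$ with $|\phi_{e,\theta}|=O(N)$.

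Let $x_v$ be the pure strategy that sends $v$ and guesses correctly. Lemma C.1 gives vectors $u_r$ with $\|u_r\|_\infty=O(N)$ such that $\langle u_r,x_v\rangle=-M(r,v)$, and $\langle u_r,\cdot\rangle\le0$ on $\mathcal X$.

Take a $k^{-4}$-formulation of size $s$, with image $Q$. For some $\eta=O(N^{-3})$, all the functions $\eta-\langle u_r,\cdot\rangle$ are nonnegative on $Q$. By Farkas' lemma, each is a nonnegative combination of the constant $1$ and the $s$ slacks of the formulation. Evaluating at a fixed preimage of each $x_v$ gives $\operatorname{rk}_+(M+\eta)\le s+1$.

For large $N$, Lemma C.3 applies to $(M+\eta)/(1+\eta)$ with $K=O(N^2)$. It gives

$$\frac{\log(s+1)}{n}\ge\frac{C\log(\rho q^m/D)-2}{(C+1)m}.$$

As $m\to\infty$, the right side tends to $\frac{C}{C+1}\log q$ in the hidden case, and to $\frac{C-2}{C+1}\log3$ in the public case. Choose $C$ and then $m$ so that it exceeds $\log(q-\delta)$. Then $s\ge(q-\delta)^k$ for all large $N$. ∎

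### C.5 Proof of Theorem 3.2

Take the channels $\{1,\dots,c\}$ and $\{0\}$. Choose $m$ so large that $m'=\lfloor m\log(c+1)\rfloor$ satisfies $2^{m'}>(c+1-\delta)^m$. Split the $n$ variables into groups of at most $m'$. Encode each group by a block of $m$ symbols, using a fixed surjection $\Sigma^m\to\{0,1\}^{m'}$.

Write $\psi$ with binary AND and OR gates and negations at the leaves, and use it as the test tree. Nature owns the AND gates, and the checker owns the OR gates. A literal $\theta$ carries the block that encodes its variable. Let $\phi_{1,\theta}$ be the indicator that the guessed block falsifies the literal, and let $\phi_{2,\theta}=0$.

An assignment satisfies $\psi$ if and only if the checker can play so that all reached literals are true. By Lemma C.1, $\max_x\langle u,x\rangle$ is $0$ if $\psi$ is satisfiable, and at most $-1$ otherwise.

Let nature pick types uniformly. At an AND gate, let it pick a child with probability proportional to the child's number of leaves. Every terminal node then has chance probability $\Omega(1/(n|\psi|))$. Divide $u$ by these probabilities and rescale to obtain payoffs in $[-1,1]$. The two cases differ in value by $\Omega(1/(n|\psi|))$.

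The game has polynomial size, and $k=m\lceil n/m'\rceil+4$. Since $(c+1-\delta)^{m/m'}<2$, the first claim follows.

For the second claim, $t$-Clique on $N$ vertices is expressed by a formula with $t\lceil\log N\rceil$ variables and size $O(t^2N^2\log N)$. The running time would be $2^{o(t\log N)}\operatorname{poly}(N,t)$. The first factor is at most $N$ once $N$ exceeds a function of $t$. ∎

## D Other Omitted Proofs

### D.1 Theorem 4.4

Evaluating $W$ at the all-ones point gives $|\Pi|$, which we may assume exceeds $1$. Put $\eta=\sqrt{2\ln|\Pi|/T}$. At time $t$, let $\lambda_z=\exp\big(\eta\sum_{\tau<t}u^\tau[z]\big)$.

Multiplicative weights plays $x\in\Pi$ with probability proportional to $\prod_z\lambda_z^{x[z]}$. For gains in $[-1,1]$, its regret is at most $\ln|\Pi|/\eta+\eta T/2=\sqrt{2T\ln|\Pi|}$ (Cesa-Bianchi & Lugosi, 2006, Theorem 2.2).

Let $W_z$ be the value of $W$ after doubling $\lambda_z$. The mean of this distribution is $x^t[z]=W_z/W-1$. So an iteration takes $|\mathcal Z|+1$ applications of Theorem 4.3.

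To control precision, replace each $\lambda_z$ by a positive dyadic rational whose natural logarithm is within $1/(4T|\mathcal Z|)$ of $\ln\lambda_z$, and then compute exactly. The iterate still lies in $\mathcal X$. Each probability changes by a factor of at most $\exp(1/(2T))$, so the distribution moves by at most $1/T$ in $\ell_1$. The total regret grows by at most $1$.

Since $|\ln\lambda_z|\le\eta T$, the rounded weights have $O^*(\sqrt T)$ bits. Every intermediate value in Appendices A and B, including each quotient, is an integer polynomial in the weights. Its degree and the logarithm of its sum of absolute coefficients are polynomial in $|\mathcal H|$. So it also has $O^*(\sqrt T)$ bits.

Finally, let the two teams use this algorithm with utilities $Uy^t$ and $-Ux^t$. The saddle-point gap of their average strategies is the sum of their regrets divided by $T$. Since $|\Pi|\le2^{|\mathcal Z|}$, it suffices to take $T=O(|\mathcal Z|/\varepsilon^2)$. ∎

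### D.2 Theorem 3.1(a)

On the families of Appendix B.1, compute (4) one signal at a time. Put $W^{(d)}=F_d$ and

$$W^{(j)}(B)=\sum_{S\subseteq\mathcal I(B)}F_j(B[S])\,W^{(j+1)}\big(B[\mathcal I(B)\setminus S]\big).\tag{10}$$

Then $W(B)=W^{(1)}(B)$. Equations (3) and (10) form a circuit for $W$ with only sums and products. By (5) with $a=\max\{2,c\}$, it has $O^*(q^k)$ wires. Delete the gates that compute zero.

We turn the circuit into a linear program as in Martin et al. (1990). Send one unit of flow into the output gate. A sum gate divides its flow among its inputs, and a product gate passes its whole flow to each input. Let $x[z]$ be the flow arriving at $\lambda_z$.

Given $u$, assign to each gate the maximum of $\langle u,\cdot\rangle$ over the exponent vectors of its monomials. A sum gate has the maximum of its inputs' values, and a product gate has their sum. Passing flow through a gate therefore never increases the flow-weighted total value. It preserves that total if every sum gate sends its flow to a best input. So the projected flow polytope and $\mathcal X$ have the same maximum for every $u$, and they are equal. ∎

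### D.3 Proposition 4.5

Evaluating the circuit of Appendix D.2 with $(\max,+)$ in place of $(+,\times)$ gives $\max_{x\in\Pi}\langle u,x\rangle$. For $c\ge2$, this takes time $O^*((c+1)^k)$.

For $c=1$ we use the following result of Stoian (2026). Given $f,g:2^{[n]}\to\mathbb Z\cup\{+\infty\}$ with $\beta$-bit finite values, all values $\min_{S'\subseteq S}\big(f(S')+g(S\setminus S')\big)$ can be computed deterministically in time $2.9997^n\operatorname{poly}(n,\beta)$.

For each set $B_\tau$ of Lemma B.1, the $(\max,+)$ form of (10) is such a convolution over $\mathcal I(B_\tau)$, after negating all values. Entries with $B_\tau[S]\notin\mathcal F_P$ can be filled arbitrarily, because $\mathcal F_P$ is closed. The cost per public state is $O^*(2^{k_0}2.9997^{k_1})\le O^*(2.9997^k)$.

To recover a maximizer, scale $u$ to be integral and number the leaves $z_0,z_1,\dots$. Replace $u[z_i]$ by $2^{|\mathcal Z|}u[z_i]+2^i$, and read the maximizer from the optimal value modulo $2^{|\mathcal Z|}$.

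We now have exact optimization oracles for the $0/1$ polytopes $\mathcal X$ and $\mathcal Y$. For well-described polyhedra, optimization and separation reduce to each other in oracle polynomial time (Grötschel et al., 1993). We can therefore separate over

$$\{(x,v):x\in\mathcal X,\ v\le x^\top Uy\text{ for all }y\in\mathcal Y\},$$

and hence maximize $v$ over it, with polynomially many oracle calls. This gives an optimal strategy for the first team. The second team is symmetric. ∎
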